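# Block occurrences in $n$ and $n+t$: the optimal local limit theorem and Cusick's inequality for the block 11

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf r(n)$ count the occurrences of $11$ in the binary expansion of $n$, and let $t$ have $N$ blocks of ones. Sobolewski and Spiegelhofer showed that the distribution of $\mathsf r(n+t)-\mathsf r(n)$ is Gaussian up to a local error $O(N^{-1}\log^2N)$, and Sobolewski extended this to all patterns. We prove an expansion to every order for every pattern, which in particular gives the error $O(1/N)$. For $\mathsf r$ we show that this order is optimal and find the sharp constant. We also answer a question of Sobolewski and Spiegelhofer: for **every** $t$, the set of $n$ with $\mathsf r(n+t)\ge \mathsf r(n)$ has density greater than $1/2$.

## 1. Introduction

Fix a binary word $\omega$ of length $\ell\ge2$. Let $|n|_\omega$ count its overlapping occurrences in the binary expansion of $n$, padded with leading zeros if $\omega$ contains a $1$. Put
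$$c_t(k)=\operatorname{dens}\{n:|n+t|_\omega-|n|_\omega=k\},\qquad b_t=\sum_{k\ge0}c_t(k)-\frac12 .$$
The distribution $c_t$ has mean $0$ [2]. Write $v_t$ for its variance, $\kappa_j(t)$ for its cumulants and $\gamma_t$ for its characteristic function. Let $N$ be the number of maximal blocks of ones in $t$, and let $\varphi$ be the standard normal density.

**Previous results.** Sobolewski and Spiegelhofer [1], for $\omega=11$, and Sobolewski [2], for all $\omega$, proved
$$\mathcal E_t:=\sup_k\left|c_t(k)-v_t^{-1/2}\varphi(k/\sqrt{v_t})\right|=O\big(N^{-1}(\log N)^2\big).$$
To my knowledge this is the best bound known. For $\omega=11$, the paper [1] asks whether $b_t>0$ for all $t$. It verifies this for $t<2^{20}$, but in general obtains only $b_t\ge-CN^{-1/2}(\log N)^5$.

The corresponding question for the sum of digits is Cusick's conjecture. It was proved for large $N$ by Spiegelhofer and Wallner [3], and in full by Cheng [4], using Tarłowski's stopped random walks [5]. Its analogue fails in every base greater than two [6]. These results do not cover the block $11$.

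**New results.** Define polynomials $Q_j$, depending on $t$, by
$$\exp\Big(\sum_{m\ge1}\frac{\kappa_{m+2}(t)}{(m+2)!\,v_t}T^{m+2}\varepsilon^m\Big)=\sum_{j\ge0}Q_j(T)\varepsilon^j .$$

**Theorem 1.** For every $\omega$ and $j$, the coefficients of $Q_j$ are bounded uniformly in $t$. For every $J\ge1$, uniformly in $t\ge1$ and $k\in\mathbb Z$,
$$c_t(k)=\sum_{j=0}^{J-1}v_t^{-(j+1)/2}\big(Q_j(-\partial)\varphi\big)\Big(\frac k{\sqrt{v_t}}\Big)+O_{\omega,J}\big(N^{-(J+1)/2}\big).$$
In particular $\mathcal E_t=O_\omega(1/N)$. Moreover,
$$b_t=\frac{1}{\sqrt{2\pi v_t}}\Big(\frac12-\frac{\kappa_3(t)}{6v_t}\Big)+O_\omega(N^{-3/2}).\tag{1}$$

**Theorem 2.** Let $\omega=11$. As $N\to\infty$,
$$\limsup v_t\,\mathcal E_t=\tfrac25\max_z|(z^3-3z)\varphi(z)|=0.2202\ldots,$$
so the order $1/N$ is optimal. Also
$$\liminf\sqrt{2\pi v_t}\;b_t=\tfrac1{10},\qquad \limsup\sqrt{2\pi v_t}\;b_t=\tfrac9{10}.$$

**Theorem 3.** For every $t\ge0$,
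$$\operatorname{dens}\{n:\mathsf r(n+t)\ge\mathsf r(n)\}>\tfrac12 .$$
Moreover, for $\omega=11$ we have $b_t\asymp N^{-1/2}$ uniformly in $t\ge1$.

We use two known estimates [2, Propositions A and C], which for $\omega=11$ are in [1]. With constants depending only on $\omega$, and $L>0$,
$$v_t\asymp N,\qquad |\gamma_t(\theta)|\le e^{-LN\theta^2}\quad(|\theta|\le\pi,\ N\ge\ell+3).\tag{2}$$
The proof that $b_t>0$ is independent of (2) and uses no computer calculation.

## 2. Proof of Theorem 1

As in [7], let $n$ be a random $2$-adic integer with independent fair digits $n_i$, and put $m=n+t$. Call position $i$ *flipped* if $m_i\neq n_i$. The rule for carries shows the following.

> **(F)** The first flipped position is the lowest $1$ of $t$. If $i$ is flipped, the carry out of $i$ is $n_i$, and the next flipped position is the first $j>i$ with $t_j=m_i$, if there is one.

Almost surely there are finitely many flips. The law $c_t$ is that of the sum, over all windows of $\ell$ consecutive positions, of the indicator that $m$ shows $\omega$ there minus the indicator that $n$ does.

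**Lemma 4.** There is $\delta>0$, depending only on $\omega$, such that $\gamma_t$ has a holomorphic logarithm on the complex disc $|\theta|\le\delta$, with $\log\gamma_t=O_\omega(N)$.

*Proof.* Read the digits from position $0$ upwards. The *state* consists of the carry and the last $\ell-1$ digits of both $n$ and $m$. A *run* is a maximal block of equal digits. After the first $\ell-1$ positions, cut the digits of $t$ into $r\le2N$ finite segments with exactly $\ell$ runs each, and one infinite segment with at most $\ell$ runs. Assign each window to the segment containing its highest position. Then
$$\gamma_t(\theta)=\pi_0M_1(\theta)\cdots M_r(\theta)f(\theta).$$
Here $\pi_0$ is a probability vector, $M_j$ is the transition matrix across segment $j$ weighted by $e^{i\theta\cdot\text{increment}}$, and $f$ is the vector of conditional characteristic functions of the last increment.

By (F), the flips in a run form an initial interval whose length is dominated by a geometric variable, conditionally on the past. Hence the increment over a segment has an exponential moment bounded in terms of $\ell$ only. So the $M_j$ and $f$ are holomorphic on a fixed disc, where
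$$\|M_j(\theta)-M_j(0)\|_\infty\le C|\theta|,\qquad \|f(\theta)-\mathbf 1\|_\infty\le C|\theta|.$$

With probability $2^{-\ell}$, the last $\ell$ digits of $n$ in a finite segment equal those of $t$. On this event the final state does not depend on the initial one. Thus the stochastic matrix $M_j(0)$ has a column with all entries at least $2^{-\ell}$. It therefore contracts $\operatorname{osc}g=\max_{p,q}|g_p-g_q|$ by the factor $1-4\epsilon$, where $\epsilon=2^{-\ell-2}$.

Let $\mathcal V=\{g:g_1=1,\ \operatorname{osc}g\le\epsilon\}$, and suppose $C|\theta|\le\epsilon^2/2$. For $g\in\mathcal V$, the vector $g'=M_j(\theta)g$ satisfies
$$|g_1'-1|\le2\epsilon,\qquad \operatorname{osc}g'\le(1-4\epsilon)\epsilon+2\epsilon^2=(1-2\epsilon)\epsilon .$$
So $g'/g'_1\in\mathcal V$. The same bounds hold for $g'=f(\theta)$. Thus $\gamma_t$ is a product of $r+2$ holomorphic factors, each within $2\epsilon$ of $1$. ∎

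By Cauchy's estimates and (2), $\kappa_j(t)/v_t=O_{\omega,j}(1)$. The rest is the classical Edgeworth argument. Write $v=v_t$. The function
$$\psi(\theta)=\frac{\log\gamma_t(\theta)}{v\theta^2}+\frac12$$
is holomorphic, uniformly bounded, and vanishes at $0$. So $|\psi|\le1/4$ on a fixed disc $|\theta|\le\delta'$.

For real $\theta=\xi/\sqrt v$ we have $\gamma_t(\theta)=e^{-\xi^2/2}e^{\xi^2\psi(\theta)}$. Expand the last factor in $\theta$, keeping $\xi$ fixed. For $|\theta|\le\delta'/2$, Cauchy's estimates give
$$\gamma_t(\theta)=e^{-\xi^2/2}\sum_{j<J}v^{-j/2}Q_j(i\xi)+O\big(v^{-J/2}|\xi|^Je^{-\xi^2/4}\big).\tag{3}$$
By (2), the range $|\theta|>\delta'/2$ contributes an exponentially small amount to the Fourier inversion integral. The same is true for the main term of (3). This proves the expansion of $c_t(k)$.

The Dirichlet kernel gives
$$b_t=\frac1{2\pi}\int_0^\pi\big(\operatorname{Re}\gamma_t(\theta)+\cot(\theta/2)\operatorname{Im}\gamma_t(\theta)\big)\,d\theta .$$
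Use (3) with $J=3$. Since $Q_1=\kappa_3T^3/(6v)$, the polynomial $Q_2$ is even, and $\cot(\theta/2)=2/\theta+O(\theta)$, we obtain
$$b_t=\frac1{2\pi}\int_0^\infty\Big(1-\frac{\kappa_3\theta^2}3\Big)e^{-v\theta^2/2}\,d\theta+O(N^{-3/2}).$$
This is (1). ∎

## 3. A generating function in two variables

From now on $\omega=11$. Put $\xi_i=m_i-n_i$ and $\zeta_i=(m_i+n_i-1)/2$, with $\zeta_{-1}=-1/2$. Then
$$\sum_{i\ge0}(m_im_{i+1}-n_in_{i+1})=\sum_{i\ge0}\xi_i(1+\zeta_{i-1}+\zeta_{i+1}).\tag{4}$$
By (F), the successive nonzero $\xi_i$ are the steps of a stopped simple random walk. Given this walk, $\zeta_i=0$ at flipped positions, and the other $\zeta_i$ with $i\ge0$ are independent and uniform on $\{\pm1/2\}$.

We work in $\mathbb R[x,y,(1-y)^{-1}]$, viewed as a ring of power series, and write
$$\lambda=xy,\qquad s=x+y,\qquad u=1-s,\qquad \beta=\tfrac12(1+s).$$
Probability generating functions arise from the substitution $x=z/2$, $y=1/(2z)$.

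A step $+1$ has weight $x$, and a step $-1$ has weight $y$. By (4), a gap of at least two unflipped positions between two flips contributes $\beta$. A gap of one position contributes $s$ if the two steps agree, and $1$ otherwise.

A *word* is now an infinite binary sequence that is eventually zero, written from the lowest digit upwards. Its *length* is the position of its last $1$, and $0^\infty$ has length $0$. Suppose $w$ is the part of $t$ above a flipped position. Let $A(w)$ and $B(w)$ be the total weight of all later steps and gaps when the present step is $+1$ and $-1$ respectively. Put
$$X=xA,\qquad Y=yB,\qquad P=X+Y .$$
A function with no displayed argument is evaluated at $w$. By (F), $A(0^\infty)=1$, $B(0^\infty)=x/(1-y)$, and for $k\ge2$
$$\begin{aligned}A(1w)&=P,& A(01w)&=sX+Y,& A(0^k1w)&=\beta P,\\ B(0w)&=P,& B(10w)&=X+sY,& B(1^k0w)&=\beta P.\end{aligned}\tag{5}$$

Let $t$ have digit sequence $0^\nu1w$. Including the terms of (4) below the first flip and above the last, we get $\sum_kc_t(k)z^k=\Gamma_t(z/2,1/(2z))$, where
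$$\Gamma_t=\beta P\quad(t\text{ even}),\qquad \Gamma_t=\tfrac14(1+2x)A+\tfrac14(1+2y)B\quad(t\text{ odd}).\tag{6}$$

The series $A,B,P,\Gamma_t$ are congruent to $1$ modulo $u$. Define $a=(A-P)/u$. Substitution in (5) gives $a(0^\infty)=1/(1-y)$ and
$$\begin{aligned}a(01w)&=Y+xX+y\,a(1w),\\ a(001w)&=\tfrac12(1+x)P+yX+y\,a(01w),\\ a(0w)&=A+ya\qquad\text{if $w$ begins with }00.\end{aligned}\tag{7}$$

**Notation for runs of ones.** Every word has the form $w_j=1^j0\tau$ with $j\ge0$. A subscript $j$ denotes evaluation at $w_j$. Put
$$T=X(\tau),\quad S=Y(\tau),\quad R=S+T,\quad Z=A(0\tau),\quad c=a(0\tau).$$
Again by (5), $X_0=xZ$, $X_{j+1}=x(X_j+Y_j)$, and
$$\begin{aligned}Y_0&=yR,& Y_1&=y(T+sS),& Y_j&=y\beta R&&(j\ge2),\\ a_0&=c,& a_1&=xc+yS,& a_j&=x^{j-2}\big(x^2c+\lambda S+\tfrac12y(T-S)\big)&&(j\ge2).\end{aligned}\tag{8}$$

## 4. Proof of Theorem 2

After the substitution, $A$, $B$ and $P$ generate laws of mean zero. Let $\mu_2$ and $\mu_3$ denote their second and third moments. Let $\bar a$ be the value of $a$ at $x=y=1/2$, so that $\bar a=\mu_2(P)-\mu_2(A)$.

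By (7) and (8),
$$\bar a(0^\infty)=2,\qquad \bar a(0w)-\tfrac12\bar a(w)\in\{\tfrac34,1\},\qquad \bar a(1w)-\tfrac12\bar a(w)\in\{0,\tfrac14\}.$$
Hence $\frac34\le\bar a(0w)\le2$ and $0\le\bar a(1w)\le\frac54$.

For $\Phi=\frac{12}5\mu_2-\mu_3$, direct calculation gives
$$\Phi(P)=\tfrac12\big(\Phi(A)+\Phi(B)\big)+3\bar a-\tfrac35,\qquad \Phi(\beta P)=\Phi(P)+\tfrac65,$$
$$\Phi(sX+Y)=\Phi(P)-\tfrac3{10},\qquad\Phi(X+sY)=\Phi(P)+\tfrac{27}{10}.$$

We claim that $\Phi(P)\ge-\frac65$ for all words. For $0^\infty$ we have $\mu_2=2$ and $\mu_3=-6$. For the induction step there are two cases.

- If $w$ begins with $1$, then $\Phi(A)\ge-\frac65$, $\Phi(B)\ge0$ and $\bar a\ge0$.
- If $w$ begins with $0$, then $\Phi(A)\ge-\frac32$, $\Phi(B)\ge-\frac65$ and $\bar a\ge\frac34$.

Both give the claim. The same proof applies to $\frac{12}5\mu_2+\mu_3$ after exchanging $0$ with $1$, $A$ with $B$, and $\bar a$ with $2-\bar a$. Since $\Gamma_t$ is $\beta P$ or $(A+B+2P)/4$, we conclude that
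$$|\kappa_3(t)|\le\tfrac{12}5v_t+\tfrac32 .$$

As $k\to\infty$, uniformly for $z$ near $1$,
$$P(0^k1w)\to\frac{\beta x}{1-y}P(w),\qquad P(1^k0w)\to\frac{\beta y}{1-x}P(w).$$
The two new factors have variance $5/2$, and third cumulants $-6$ and $6$ respectively. Iterating either construction shows that the upper and lower limits of $\kappa_3(t)/v_t$ as $N\to\infty$ are $\pm12/5$.

Theorem 1 with $J=2$ gives
$$v_t\mathcal E_t=\frac{|\kappa_3(t)|}{6v_t}\max_z|(z^3-3z)\varphi(z)|+O(N^{-1/2}).$$
Together with (1), this proves Theorem 2. ∎

## 5. Proof of Theorem 3

### 5.1 A formula for the bias

Define
$$D=(1-x)\partial_x-y\partial_y,\qquad H=x\partial_x-y\partial_y,\qquad \Lambda(F)=\sum_{n\ge1}\frac{[x^{n-1}y^n]F}{n4^n}.$$
The last sum is finite, because $F$ has bounded degree in $x$. Put $h=x/4$. Since $Du=-u$, for $F$ congruent to a constant modulo $u$ we may define
$$\mathcal LF=DF/u+h(H+2)F .$$

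**Lemma 5.** $2b_t=\Gamma_t(0,0)+\Lambda(\mathcal L\Gamma_t)$.

*Proof.* Write $\Gamma_t=1-uF$ and $F(z/2,1/(2z))=\sum G_kz^k$. Telescoping gives $\sum_{k\ge0}c_t(k)=1+(G_{-1}-G_0)/2$. In terms of the coefficients $F_{i,j}$ of $F$, this says
$$2b_t=1-F_{0,0}+\sum_{n\ge1}4^{-n}(2F_{n-1,n}-F_{n,n}).$$
The coefficient of $x^{n-1}y^n$ in $D\Gamma_t/u=F-DF$ is $n(2F_{n-1,n}-F_{n,n})$. Finally, $\Lambda(x(H+2)\Gamma_t)=0$, since $H+2$ annihilates $x^{n-2}y^n$. ∎

The part involving $D$ is a generating-function form of Cheng's median formula and marked-deletion count [4, §4]. For the sum of digits, closure under deletion of steps makes every term nonnegative. For $\mathsf r$, the gaps of length one destroy this property. The term $h(H+2)$, which $\Lambda$ does not see, will compensate for the negative terms arising in long runs of ones.

Put
$$A^*=\mathcal LA,\qquad B^*=\mathcal LB-hB,\qquad \eta=\tfrac18(4-\lambda+x^2),$$
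$$U=xA^*+a,\qquad V=yB^*,\qquad \Delta=U+V-hY .$$
Apply $\mathcal L$ to (5), using $DX=ua+Y+xDA$, $DY=-Y+yDB$, $Ds=u$ and $Hs=x-y$. We get $A^*(0^\infty)=x/2$ and, for $k\ge2$,
$$\begin{aligned}A^*(1w)&=\Delta+hP,& B^*(0w)&=\Delta,\\ A^*(01w)&=sU+V+(1+\tfrac12x^2)X-Y,& B^*(10w)&=U+sV+(2-\tfrac12\lambda)Y,\\ A^*(0^k1w)&=\beta(\Delta+hP)+\eta P,& B^*(1^k0w)&=\beta\Delta+\eta P.\end{aligned}\tag{9}$$
Similarly, (6) gives
$$\mathcal L\Gamma_t=\begin{cases}\beta(\Delta+hP)+\eta P&(t\text{ even}),\\ \frac14\big[(1+2x)A^*+2a+(1+2y)B^*+h(B+2X)\big]&(t\text{ odd}).\end{cases}\tag{10}$$

### 5.2 Two orders

We call a series *nonnegative* if all its coefficients are. For the rest of the paper, inequalities between series have the following meaning.

- $F\ge0$ means that $\Lambda(x^iy^jF)\ge0$ for all $i,j\ge0$.
- $F\succeq0$ means that $(1+2x)F\ge0$ and $(1+2y)F\ge0$.

Both relations are preserved by addition and by multiplication by nonnegative elements of our ring. A nonnegative $F$ satisfies $F\ge0$. Also, $F\ge0$ implies $F\succeq0$, which in turn implies $\beta F\ge0$.

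Call a series *tame* if it is a combination, with nonnegative polynomial coefficients, of $B(0^\infty)$, $B(10^\infty)$ and $A(010^\infty)$. By (5), $Y$ and $P$ are always tame, and $A$ and $X$ are tame unless $w=0^\infty$. The series $X$ and $Y$ are always nonnegative and divisible by $x$.

**Lemma 6.** Let $F$ be nonnegative.

- **(R1)** $\lambda F\le\frac14F$. If $F$ is divisible by $x$, $x^2$ or $x^3$, then $\lambda F$ is at least $\frac16F$, $\frac3{16}F$ or $\frac15F$ respectively.
- **(R2)** $(x^2+\lambda)F\succeq2\lambda xF$.
- **(R3)** $(\alpha x^2+\frac12)F\succeq xF$, with $\alpha=\frac83$ if $x\mid F$ and $\alpha=\frac52$ if $x^2\mid F$.
- **(R4)** $2xF\succeq\lambda F$ if $F$ is tame.

*Proof.* (R1) Multiplication by $\lambda$ multiplies $\Lambda(x^{n-1}y^n)$ by $n/(4n+4)$.

(R2) We have $(1+2x)(s-2\lambda)=2x^2+(1-4\lambda)x+y\ge0$, and symmetrically for $1+2y$. Multiply by $xF$.

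(R3) The products of $\alpha x^2-x+\frac12$ with $1+2x$ and $1+2y$ are
$$2\alpha x^3+(\alpha-2)x^2+\tfrac12\quad\text{and}\quad\alpha x^2+(2\alpha\lambda-1)x+(\tfrac12-2\lambda)+y .$$
Multiply by $F$ and apply (R1).

(R4) We check $x(2-y)F\succeq0$ on the three generators. The series $(2-y)B(0^\infty)$ is nonnegative. By (R2),
$$(2-y)A(010^\infty)\ge2x^2-\lambda x+4\lambda\succeq0 .$$
Finally, $x(2-y)B(10^\infty)\ge x^2g$, where $g=2-(1-\lambda)y+(2+\lambda)y^2$. The polynomial $(1+2y)g$ is nonnegative. By (R1),
$$(1+2x)x^2g\ge(5\lambda+2\lambda^2-1)x^2y\ge\big(\tfrac{15}{16}+\tfrac3{40}-1\big)x^2y\ge0 .\qquad∎$$

From now on we use the first part of (R1) without comment.

### 5.3 Bounds for $a$

**Lemma 7.**

(a) For every $w$ there is a series $\Theta$ with $\Theta\le xY$ and $\Theta\le2yY(1w)$ such that
$$a(01w)\ge\tfrac12Y+\tfrac34xX,\qquad P(1w)-a(01w)\le2xY+\lambda X+\Theta .$$
Moreover, $\lambda^2Y(1w)\le\lambda^2(1+x)Y+\frac14(y+y^2)Y(1w)$.

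(b) If $\tau$ begins with $0$, then $c\ge Z$, $c\ge\frac12A(\tau)$ and $R\le c+2xZ$.

(c) For every $\tau$, we have $c\ge0$ and $c\succeq\frac14\lambda A(\tau)$.

*Proof.* We use simultaneous induction on length. For $\tau=0^\infty$ we have $Z=1$, $c=1/(1-y)$ and $R=x+\lambda c$, so (b) and (c) hold.

(a) Write $w=w_j$. By (8) and $c\ge0$, we have $ya_1\ge0$, and $ya_{j+1}\ge-\frac12x^{j-1}y^2S$ for $j\ge1$. The subtracted term is at most

- $\frac12Y_1$ if $j=1$;
- $\frac18(1+x)yR$ if $j=2,3$;
- $\frac14xX_j$ if $j\ge4$, because then $X_j\ge x^{j-3}Y_3$.

With (7) this gives the first inequality. It also gives
$$a(01w_j)\ge y\big(\tfrac38+\tfrac38x+\tfrac12y\big)R+\tfrac34xX_j\qquad(j\ge2).\tag{11}$$

Next, put $G=P(1w)-a(01w)=xY_j+Y_{j+1}-Y_j-ya_{j+1}$.

- If $j=0$, then $G=\lambda R+\lambda S-yS-\lambda c\le2xY_0$.
- If $j=1$, then $G\le\frac32\lambda T+\lambda xS+\frac12yS\le2xY_1+\lambda yS$, using $yS\le6\lambda yS$.
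- If $j\ge2$, then $G\le xY_j+\frac12\lambda x^{j-2}yS$. The last term is at most $xY_2$ for $j=2$, and at most $\lambda X_j$ for $j\ge3$.

So we may take $\Theta=\lambda yS$ for $j=1$, and $\Theta=0$ otherwise.

Finally, $Y_{j+1}-(1+x)Y_j$ is at most $y^2S$, $\frac12y(yT+S)$ or $0$, according as $j=0$, $j=1$ or $j\ge2$. After multiplication by $\lambda^2$, these are at most $\frac14y^2Y_1$, $\frac14yY_2$ and $0$ respectively.

(b) If $\tau=01w$, then $Z=\beta P$ and $A(\tau)=sX+Y$. By (7) and (a),
$$c\ge\tfrac12(1+x)P+yX+\tfrac12yY,$$
which gives both lower bounds. Also
$$R-c=x(sX+Y)-\tfrac12(1+x)P-yX+yG .$$
Since $G\le3xY+\lambda X$, this is at most $x^2X+(\frac12x+\lambda)Y\le2xZ$.

If $\tau=0\tau'$ and $\tau'$ begins with $0$, then $Z=A(\tau)$ and $c=Z+ya(0\tau')\ge Z$. By induction,
$$R-c=(x-1)Z+y\big(P(\tau')-a(0\tau')\big)\le(x-1+2\lambda)Z\le2xZ .$$

(c) If $\tau$ begins with $0$, use (b). If $\tau=1w$, then $A(\tau)=X+Y$ and $c\ge\frac12Y+\frac34xX$. For $w\ne0^\infty$, apply (R4) to $X$. For $w=0^\infty$ we have $X=x$ and $Y\ge\lambda$, so (R2) gives $c\succeq\frac14Y+\frac12\lambda X$. ∎

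### 5.4 The main induction

The recurrences (9) determine $A^*$ and $B^*$ at all other words from their values at $0^\infty$. In the next proposition the value $B^*(0^\infty)$ is left free.

**Proposition 8.** Generate $A^*,B^*$ by (9) from $A^*(0^\infty)=x/2$ and any $B^*(0^\infty)\succeq0$. Then for every word $w$:

- **(I)** $B^*\succeq0$ and $\Delta\succeq0$.
- **(II)** $U\succeq-\frac78Y$, and $U\succeq hY$ if $w$ begins with $0$.
- **(III)** $(1+2x)A^*+2a\ge0$.

*Proof.* We use induction on length. At $0^\infty$, (R2) gives
$$U-hY=\frac{x^2}2-\frac{\lambda x}4+\frac{1-\lambda^2/4}{1-y}\succeq\frac1{2(1-y)},\tag{12}$$
and all the assertions follow.

If (I) and (II) hold at $w$, then (9) gives, for $k\ge2$,
$$B^*(0w)\succeq0,\quad B^*(10w)\succeq Y,\quad B^*(1^k0w)\succeq\eta P,\quad A^*(0^k1w)\succeq\tfrac18(4+x)P .\tag{13}$$
So $B^*\succeq0$ always follows from the induction hypothesis. For a word beginning with $0$, it therefore suffices to prove $U\succeq hY$ and (III).

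**Step 1: words beginning with $00$.** Write the word as $0\tau=0^k1w$, so that $Z=\beta P$. By (13),
$$U(0\tau)\succeq c+\big(\tfrac12x+\tfrac18x^2\big)P .$$
By Lemma 7(b),
$$hY(0\tau)=\tfrac14\lambda R\le\tfrac1{16}R\le\tfrac1{16}\big(c+(x+x^2+\lambda)P\big).$$
Since $\lambda P\le Z\le c$, this proves (II). Assertion (III) follows from (13) and $c\ge0$.

**Step 2: words $w_j=1^j0\tau$ with $j\ge1$.** Put $\rho=\frac12-\frac14\lambda\ge\frac7{16}$, so that $\eta-h\beta=\rho-\frac18x$. By (9) and (13),
$$A^*_j=\Delta_{j-1}+\tfrac14X_j,\qquad U_j=x\Delta_{j-1}+hX_j+a_j,$$
$$V_1\succeq yS,\qquad V_j-hY_j\succeq y\big(\rho-\tfrac18x\big)R\quad(j\ge2).$$
We have $\Delta_0\succeq0$ by induction, and $xc\succeq\frac14\lambda T$ by Lemma 7(c). Hence
$$U_1\succeq\tfrac14\lambda xR+xc+yS,\qquad\Delta_1\succeq\big(2-\tfrac14\lambda\big)yS .\tag{14}$$

For $j\ge2$, (8) gives $X_j\ge y(p_jS+\frac12xT)$, where
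$$p_2=2x^2+\lambda,\qquad p_j=\beta\,(x+\dots+x^{j-2})\quad(j\ge3).$$
For $j=2$ we may replace $\frac12xT$ by $xT$. Define $\sigma_1=2-\frac14\lambda$ and, for $j\ge2$,
$$f_j=x\sigma_{j-1}+\tfrac14xp_j+x^{j-1}-\tfrac12x^{j-2},\qquad\sigma_j=f_j+\rho-\tfrac18x .$$
We claim that
$$U_j\succeq yf_jS,\qquad\Delta_j\succeq y(\sigma_jS+\rho T)\qquad(j\ge2).\tag{15}$$
The terms in $S$ are accounted for by the definitions. The other terms in $U_j$ are $\ge0$. By Lemma 7(c) and (R3), the other terms in $\Delta_2$ are at least
$$x^2c+y\big(\tfrac14x^2+\tfrac12+\rho-\tfrac18x\big)T\succeq y\big(\tfrac12x^2-\tfrac18x+\tfrac12+\rho\big)T\succeq y\rho T .$$
For $j\ge3$, the other terms in $\Delta_j$ are at least $y(x\rho+\rho-\frac18x)T\ge y\rho T$. This proves (15).

In the rest of this step, inequalities between polynomials are understood after multiplication by $S$, which is tame and divisible by $x$. Expanding the definitions gives
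$$\begin{aligned}f_2&\ge3x-\tfrac12,&\sigma_2&\ge\tfrac{23}8x-\tfrac14\lambda,\\ f_3&\ge4x^2-\big(\tfrac12+\tfrac18\lambda\big)x,&\sigma_3&\ge4x^2-\big(\tfrac58+\tfrac18\lambda\big)x+\rho,\\ &&\sigma_4&\ge\tfrac{21}4x^3-x^2+\big(\tfrac38-\tfrac18\lambda\big)x+\rho .\end{aligned}$$
We deduce that
$$\sigma_j\succeq x^{j-1}\quad(j\le3),\qquad\sigma_j\succeq\rho+\tfrac14x^{j-1}\quad(j\ge4).\tag{16}$$
The case $j=1$ is clear. The cases $j=2$ and $j=3$ follow from (R4) and (R3) respectively.

For $j=4$, (R3) gives $\frac{55}{32}x^3+\frac{11}{32}x\succeq\frac{11}{16}x^2$, while (R4) and (R1) give $\frac{100}{32}x^3\succeq\frac5{16}x^2$. Adding these proves the claim, because $\frac{155}{32}<5$.

For $j\ge5$ we have $p_j\ge x^{j-2}+x^{j-3}+\frac12x^{j-4}$. So (R3) gives
$$\sigma_j-\rho\ge x(\sigma_{j-1}-\rho)+x^{j-3}\big(\tfrac54x^2-\tfrac14x+\tfrac18\big)\succeq x(\sigma_{j-1}-\rho).$$
This proves (16), and hence (I).

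For (II), we have $U_1\succeq0$ by (14), and $f_j\succeq0$ for $j\ge4$ by (16). In the two remaining cases,
$$f_2+\tfrac78\beta\ge3x-\tfrac1{16}\succeq0,\qquad f_3+\tfrac78\beta\ge4x^2-\tfrac3{32}x+\tfrac7{16}\succeq0 .$$
The first uses (R4) and (R1), and the second uses (R3).

Assertion (III) is clear for $j=1$. For $j\ge2$ we have $2a_j\ge-x^{j-2}yS$, so it suffices to show
$$(1+2x)\big(\sigma_{j-1}+\tfrac14p_j\big)\ge x^{j-2}.$$
For $j\le4$ this follows from (16). For $j\ge5$ the left side is at least $(1+2x)(\frac12x^{j-2}+\frac14x^{j-3})\ge x^{j-2}$.

**Step 3: words $01w$.** Write $w=w_j$, $E=A^*(01w)$ and $C=a(01w)$. By (9), $E\ge sU_j+V_j+X_j-Y_j$. We must prove
$$xE+C\succeq\tfrac14\lambda P(1w),\tag{17}$$
$$(1+2x)E+2C\ge0.\tag{18}$$

For $j\ge1$ we use the following criterion. Suppose that $\Omega,\Omega',C'$ are nonnegative, that $x\mid\Omega$, and that
$$E\succeq\big(\tfrac83x-1\big)\Omega-\Omega',\qquad C\ge\tfrac12\Omega+\big(\tfrac12+x\big)\Omega'+C'.\tag{19}$$
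Then (18) follows by expanding, and (R3) gives $xE+C\succeq C'+\frac12\Omega'$.

*Case $j\ge2$.* Put $g=\eta-\beta=\frac18(x^2-\lambda)-\frac12s$. By (13) and (15),
$$E\succeq y(sf_j+p_j+g)S+y\big(\tfrac12x+g\big)T .$$
The bounds of Step 2 show that $(sf_j+p_j+g)S$ is bounded below, in the order $\succeq$, by

- $(5x^2-x+\frac{31}8\lambda-y)S\succeq-yS$ for $j=2$, by (R1) and (R3);
- $-(\frac5{32}\lambda+\frac12y)S$ for $j=3$;
- $-(\frac18\lambda+\frac12y)S$ for $j\ge4$.

Together with (11), this gives (19) with
$$\Omega=0,\qquad\Omega'=y\big(y+\tfrac14\lambda\big)R,\qquad C'=y\big(\tfrac3{32}+\tfrac5{16}x\big)R+\tfrac34xX_j .$$
Since $P(1w)=xX_j+(1+x)y\beta R$, we have
$$\tfrac14\lambda P(1w)\le\tfrac1{16}xX_j+y\big(\tfrac5{128}+\tfrac1{16}x+\tfrac1{32}y+\tfrac18\lambda x^2\big)R .$$
Also $X_j\succeq\lambda xyR$, where we use (R4) if $j=2$. So the right side is $\preceq C'+\frac12\Omega'$, which proves (17).

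*Case $j=1$.* By (8) and (14),
$$E\succeq\lambda c+x^2Z+(x-1)yT,\qquad yT=\lambda A(\tau).$$
If $\tau$ begins with $0$, take $\Omega=0$ and $\Omega'=\frac12yT$, and use Lemma 7(b). If $\tau=1w'$, take $\Omega=\lambda X(w')$ and $\Omega'=\frac12\lambda Y(w')$. Then Lemma 7(a) and $x^2Z\ge x\Omega$ give $E\succeq(\frac{11}4x-1)\Omega-\Omega'$.

In both cases $\Omega+\Omega'\le yT$ and $\Omega'\le\lambda c$. By (7) and (8),
$$C=y\big(1+x^2+\tfrac12y\big)T+y\big(x^2+x+\lambda+\tfrac12y\big)S+x^3Z+\lambda xc .$$
So (19) holds with $C'=C-\frac12yT-\lambda xc$. Now
$$P(1w)=y(x^2+x+\beta)T+y(2x^2+\lambda+\beta)S+x^3Z .$$
By (R3), $\frac32xT\preceq(4x^2+\frac34)T$. A termwise comparison then gives $\frac14\lambda P(1w)\preceq C'$, which proves (17).

*Case $j=0$.* Here
$$E\succeq sU_0+xZ-yR,\qquad C=yR+x^2Z+\lambda c+y^2S,$$
$$\tfrac14\lambda P(1w)\le\tfrac1{16}(x^2Z+yT+y^2S)+\tfrac14\lambda^2(R+S).$$
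Let $W$ be the left side of (17) minus its right side.

Suppose first that $\tau$ begins with $0$. Then $A^*(0\tau)\succeq0$, so $U_0\succeq c$. Lemma 7(b) gives $E\succeq2(x-\lambda)Z$ and $C\ge\lambda Z$, and these imply (18). The same lemma gives
$$\begin{aligned}W&\succeq(x^2+2\lambda)c+\tfrac{31}{16}x^2Z+\tfrac{15}{16}yT-\tfrac98\lambda R\\&\ge\big(\tfrac{47}{16}x^2+\tfrac78\lambda-\tfrac94\lambda x\big)Z+\tfrac{15}{16}yT .\end{aligned}$$
If $\tau\ne0^\infty$, then $Z$ is tame, and $W\succeq0$ by (R2) and (R4). If $\tau=0^\infty$, then $yT=\lambda Z$, and (R2) suffices.

Suppose now that $\tau=1w'$, and write $X'=X(w')$, $Y'=Y(w')$. Then $Z\ge Y'$ and $yT=\lambda(X'+Y')$. Lemma 7(a) gives
$$R-c\le2xY'+\lambda X'+2yS,\qquad\lambda^2S\le\tfrac14\lambda(1+x)Y'+\tfrac14(y+y^2)S .$$
By induction, $U_0\succeq\frac14\lambda R$. Therefore
$$(1+2x)E+2C\ge xZ+yR-2\lambda(R-c)\ge0,$$
which is (18). Also $xsU_0\succeq\frac14\lambda^2R$, so
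$$\begin{aligned}W&\succeq\tfrac{31}{16}x^2Z+\tfrac{15}{16}(yT+y^2S)+yS-\lambda(R-c)-\tfrac14\lambda^2S\\&\ge\big(\tfrac{31}{16}x^2+\tfrac78\lambda-\tfrac{33}{16}\lambda x\big)Y' .\end{aligned}$$
This is $\succeq0$ by (R2) and (R4). The induction is complete. ∎

### 5.5 Conclusion

The case $t=0$ is trivial, so let $t\ge1$. Apply Proposition 8 with $B^*(0^\infty)$ replaced by $0$. By (I) and (III), the resulting value of the right side of (10) is $\ge0$.

Restoring the true initial value adds $K\cdot B^*(0^\infty)$ to (10). By linearity, $K$ is the polynomial obtained from (5) and (6) with the initial values $A(0^\infty)=0$ and $B(0^\infty)=1$. It has the form $(1+2x)K_1+(1+2y)K_2$ with $K_1,K_2$ nonnegative.

The true initial value satisfies $B^*(0^\infty)=\Delta(0^\infty)$. So (12) gives
$$B^*(0^\infty)=\frac{(U-hY)(0^\infty)}{1-y}\succeq\frac1{2(1-y)^2}.$$
Lemma 5 now yields
$$b_t\ge\tfrac14\Lambda\big(K/(1-y)^2\big).$$

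It remains to exhibit one suitable term of $K$. Follow the steps $-1,+1,-1,\dots,-1$. These $2N-1$ steps enter each run above the lowest block of ones once. Take the constant term of every gap factor $\beta$. In the final run of zeros one more step $-1$ may be needed. It may produce a factor $s$, from which we take $x$.

If $t$ is even, take $x/2$ from the factor $\beta$ in (6). If $t$ is odd, take $1/4$ from the factor $(1+2y)/4$, which replaces the weight of the first step.

This gives a monomial $x^iy^j$ of $K$ with $j\le i+1$ and $i\le N+1$, whose coefficient is at least $2^{-2N-1}$. Hence
$$b_t\ge\frac{2^{-2N-3}}{(N+2)\,4^{N+2}}>0 .$$

This proves the inequality in Theorem 3. The lower bound depends only on $N$, so $b_t\asymp N^{-1/2}$ holds whenever $N$ is bounded. For large $N$ it follows from Theorem 2 and (2). ∎
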